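# Confluence modulo equivalence for Constraint Handling Rules: beyond termination, and the limits of finite tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen and Kirkeby characterised confluence modulo equivalence of terminating CHR programs by the split-joinability of abstract critical corners. Their criterion may require infinitely many cases. We first show that it holds for a class of non-terminating programs, with arbitrary built-ins, invariants and equivalences. We then replace splitting by a finite, computable, necessary and sufficient test for two families of non-logical guards, under counting invariants and finitely presented equivalences. These two families are the maximal ones: for every set of their guard tests contained in neither, confluence of terminating programs is undecidable and infinite splitting is unavoidable. In particular, `var` and `nonvar` each preserve decidability, but together they destroy it.

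## 1. Previous results

Write x ⇓ y if x →\* x′ ≈ y′ \*← y for some x′, y′, and call x and y *joinable*. A system is *confluent modulo ≈* if y \*← x ≈ x′ →\* z implies y ⇓ z. States are *convertible* if they are connected by ≈ and by steps in either direction. The system is *Church–Rosser modulo ≈* if convertible states are joinable.

An *α-corner* is y ← x → z, and a *β-corner* is y ≈ x → z. A corner is joinable if its *wings* y and z are. All notions are restricted to the states of an invariant I.

For terminating CHR programs with logical built-ins, no invariant and no equivalence, confluence is decidable [1]. Duck, Stuckey and Sulzmann [5] added invariants, at the cost of possibly infinitely many cases. Christiansen and Kirkeby added equivalences and non-logical built-ins.

**Theorem CK** [2, Theorems 7 and 8]. *All α- and β-corners are joinable if and only if*

> **(CK)** *every abstract critical I-corner is inconsistent, joinable modulo ≈, or split-joinable modulo ≈.*

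*Hence a terminating program is confluent modulo ≈ if and only if (CK) holds.*

They leave open how to cope with infinite splittings, how to automate the test, and how to use generators of ≈ in place of β-corners.

Their later papers [3, 4] treat the logic-based semantics and work towards a solver for the meta-level constraints. Gall and Frühwirth [7] give a criterion for logical built-ins and congruences with a "split property", again with possibly infinitely many cases. All these confluence criteria assume termination.

Haemmerlé [8] treats non-terminating CHR, without invariants, user equivalences or non-logical built-ins. For abstract rewriting, decreasing diagrams give sufficient conditions for the Church–Rosser property modulo an equivalence [6]. In term rewriting, undecidability under termination is known for ground confluence [11] and for logically constrained systems [13]. To my knowledge, decidability has not previously been settled for CHR with non-logical guards.

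## 2. New results

### 2.1 A weaker hypothesis

**Theorem 1.** *Take any CHR program, invariant and equivalence in the sense of [2]. Suppose that → = →₀ ∪ →₁, where:*

- **(R1)** *no derivation contains infinitely many 1-steps;*
- **(R2)** *→₀ alone is Church–Rosser modulo ≈;*
- **(R3)** *if y ←₀ x →₁ z, then either z →\* y, or y →₁ w for some w with w ⇓ z.*

*Then (CK), confluence modulo ≈, and the Church–Rosser property modulo ≈ are equivalent.*

*Condition (R2) follows from two local conditions, where →₀⁼ means at most one 0-step:*

- **(R2a)** *y ←₀ x →₀ z implies y →₀⁼ y′ ≈ z′ ←₀⁼ z for some y′, z′;*
- **(R2b)** *y ≈ x →₀ z implies y →₀⁼ y′ ≈ z for some y′.*

The main theorem of [2] is the case →₀ = ∅. The example in Section 3 shows that the extension is strict.

### 2.2 A finite test

For the remaining theorems we consider programs without propagation rules. The semantics of [2] then takes the following form.

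As in Prolog, there are infinitely many function symbols and user predicates of each arity. Unification has the occurs check. Most general unifiers (mgus) are idempotent and use only variables of the unification problem.

A *state* is either failure, ⊥, or a finite multiset of user atoms and equations, up to renaming. We write + for multiset union. A rule `K \ H <=> g | B` has H ≠ ∅, and its body B consists of user atoms and equations. The body `fail` abbreviates an equation between distinct constants. There are two kinds of step.

- **Apply:** Kθ + Hθ + C → Kθ + Bθ + C, if the guard succeeds without binding variables of the state. Variables not in the head are *local* and start out fresh.
- **Solve:** (s = t) + C → Cμ for an mgu μ of s and t. If there is none, the result is ⊥.

Guards are sequences of the eight tests listed in [2]:

`var`, `nonvar`, `constant`, `ground`, `==`, `\=`, `is`, `>=`.

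Here `==` is identity and `\=` is non-unifiability. A guard that raises an arithmetic error blocks the rule. Tests occur only in guards, since otherwise the state `var(X), X=a` would make every program non-confluent. Put

**V** = {`==`, `constant`, `var`} and **N** = {`==`, `constant`, `nonvar`}.

A *counting invariant* is specified by user predicates p₁, …, p_d, a Presburger set J ⊆ ℕᵈ, and finitely many argument positions of user predicates, called *constant positions*. Let #x be the vector counting the pᵢ-atoms of x. The invariant consists of ⊥ and all x such that #x ∈ J and every constant position holds a constant. An example is "there is exactly one `set` atom, and every `item` holds a constant".

A *finitely presented equivalence* is specified by a finite symmetric set E of pairs (L,R) of finite multisets of user atoms. Put Lθ + C ∼ Rθ + C for all θ and C, and let ≈ be the reflexive transitive closure of ∼. A *γ-corner* is y ∼ x → z. No split property is required. For example, the congruence generated by `c,c ∼ d`, which lacks that property [7], is allowed.

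**Theorem 2.** *Let Π be a program whose tests all lie in **V** or all lie in **N**. Let ≈ be finitely presented, and let I be a counting invariant closed under → and ∼. Suppose that →·≈ terminates on I. Then one can compute finitely many pairs of states (aᵢ,bᵢ) such that*

*Π is confluent modulo ≈ on I if and only if aᵢ ≈ bᵢ for all i.*

*Thus confluence modulo ≈ is decidable whenever ≈ is. In the confluent case, all α- and γ-corners are joinable within one computable bound on the number of steps.*

### 2.3 A dichotomy

A program has *bounded joins* if, for some n, every α-corner is joinable with at most n steps on each side. Each abstract diagram of [2] has a fixed length. So a program whose critical corners need arbitrarily long joins requires infinite splitting.

**Theorem 3.** *Let G be any subset of the eight tests. Consider terminating programs with guards from G, with the trivial invariant and with ≈ the identity.*

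1. *If G ⊆ **V** or G ⊆ **N**, confluence is decidable, and every confluent program has bounded joins.*
2. *Otherwise, confluence is Π⁰₁-complete, and some confluent program requires infinite splitting. Both statements hold already for single-headed rules.*

Termination is a promise in these decision problems. In case 2, no sound system of finite, mechanically checkable proofs can prove confluence of every confluent program.

Section 6 gives counterexamples to dropping the other restrictions of Theorem 2.

## 3. Proof of Theorem 1

The use of relative termination follows work on ordinary confluence, such as [9]. The induction on pairs extends Huet's argument [10].

**The local conditions imply (R2).** Consider the relation induced by →₀ on ≈-classes. By (R2b), each of its steps can be performed from any representative in at most one 0-step. By (R2a), its reflexive closure therefore has the diamond property. Hence it is confluent, and its joining derivations lift to any representatives.

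**The equivalence.** The Church–Rosser property implies confluence modulo ≈, which implies that all corners are joinable. By Theorem CK, it remains to assume that all α- and β-corners are joinable and to prove the Church–Rosser property.

By (R1), the relation "y is reachable from x by a derivation containing a 1-step" is well founded. Let |x| be the associated ordinal rank. No step raises the rank, and every 1-step lowers it. Let Z(x) be the nonempty set of reducts of x of rank 0. Let ≃ be the equivalence generated by →₀ and ≈.

*Claim. If x ≈ y, then Z(x) ∪ Z(y) lies in one ≃-class.*

We use induction on the multiset {|x|,|y|}. Let m be its maximum. By the induction hypothesis, for each s of rank below m, the set Z(s) lies in a single class N(s). Also N(s) = N(s′) whenever s ⇓ s′ and both ranks are below m. We first show:

(∗) If |s| ≤ m and s →₁ z, then Z(s) ⊆ N(z).

Use an inner induction on the length of a derivation s →\* u with u ∈ Z(s). Since |s| > 0, the derivation has a first step s → s′.

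- If |s′| < m, the α-corner gives s′ ⇓ z. Hence u ∈ N(s′) = N(z).
- If |s′| = m, the step is a 0-step and s′ is not a reduct of z. By (R3), s′ →₁ w with w ⇓ z. The inner hypothesis gives u ∈ N(w) = N(z).

This proves (∗).

Now let u ∈ Z(x) and v ∈ Z(y). Cut a derivation from x to u just before its first 1-step, or at u if there is none. This gives x →₀\* x₁ →\* u. The set Z(x₁) lies in one class, either by (∗) or because x₁ has rank 0. Define y₁ in the same way. By (R2),

x₁ →₀\* x₂ ≈ y₂ \*←₀ y₁.

It suffices to find ≃-related elements of Z(x₂) and Z(y₂). If m = 0, take x₂ and y₂. If |x₂| < |x| or |y₂| < |y|, use the induction hypothesis.

Otherwise we may assume |x₂| = |x| = m > 0. Then x₁ has a 1-step, and all states on the derivation from x₁ to x₂ have rank m. Repeated use of (R3) gives a step x₂ →₁ z. The β-corner y₂ ≈ x₂ → z has a join

z →\* s ≈ s′ \*← y₂, with |s| < |x| and |s′| ≤ |y|.

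The induction hypothesis for s ≈ s′ proves the claim.

The class containing Z(x) is therefore unchanged by steps and by ≈. Convertible states thus have ≃-related reducts, and these are joinable by (R2). ∎

**Example.** Add an infinite producer to the motivating program of [2]:

```
set(L), item(A) <=> set([A|L]).
gen(N) <=> item(N), gen(s(N)).
start  <=> gen(0).
start  <=> item(0), item(s(0)), gen(s(s(0))).
```

Let I consist of the ground multisets of user atoms with exactly one `set` atom, whose argument is a list. Let ≈ permute that list. The first two rules give the 0-steps and the last two give the 1-steps.

Each 1-step consumes a `start` and commutes with every 0-step, so (R1) and (R3) hold. Equivalent states can mimic each other's steps, which gives (R2b) and joins all β-corners. Two competing insertions are joined by one further insertion on each side, and other distinct 0-steps commute, so (R2a) holds. The overlap of the two `start` rules is joined in two steps.

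The program is therefore Church–Rosser modulo ≈. It is neither terminating nor confluent in the ordinary sense, so the criteria of [2, 3, 7, 8] do not apply.

## 4. Proof of Theorem 2

We use the following result.

**Huet's lemma** [10], also [2, Lemma 2]. *If →·≈ terminates, then → is confluent modulo ≈ if and only if all α- and γ-corners are joinable.*

### 4.1 Two simplifications

**Guards.** We may assume that every test is `var(X)`, `nonvar(X)` or `constant(X)`, with X a head variable.

To arrange this, unify the two sides of all `==` tests, treating local variables as new constants. If this fails, or binds a head variable to a term containing a local variable, the rule never applies. Otherwise instantiate the rule by the unifier and delete these tests. A remaining test on a local variable or a non-variable term has a fixed truth value, so we delete the test or the rule.

**Function symbols.** Let Σ be the finite set of function symbols in Π and E. Suppose that a map d on terms commutes with the symbols of Σ. Then d(Lθ) = L(d∘θ) for every pattern L over Σ. Consequently:

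(†) Applying d to all arguments preserves matches of rule heads, and maps ∼-chains of multisets to ∼-chains.

Fix a binary symbol h ∉ Σ. Call a state *plain* if all its function symbols of positive arity lie in Σ ∪ {h}.

**Lemma 4.** *If all α- and γ-corners of plain I-states are joinable within n steps on each side, then so are all α- and γ-corners in I.*

*Proof.* Choose distinct constants c_f for the symbols f ∉ Σ of positive arity. Let e fix variables and constants, commute with Σ, and otherwise satisfy

e(f(t₁,…,t_k)) = h(c_f, h(e(t₁), … h(e(t_k), c_f)…)).

The map e is injective and commutes with substitution. It preserves being a variable, a constant or a compound term, and so it preserves I.

It also preserves mgus and non-unifiability. Indeed, a decomposition in the unification algorithm becomes a sequence of decompositions, and a clash leads to a clash. Variable elimination and the occurs check are unaffected.

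Define d to commute with Σ, to invert e on the h-rooted terms in its image, and to fix all other terms whose root is not in Σ. Then d∘e is the identity. By (†), applied to e and d, the map e preserves ∼, and preserves and reflects both head matches and ≈.

Thus the steps from e(x) are exactly the encodings of the steps from x. Encode a corner, join the resulting plain corner, and decode. ∎

### 4.2 Safe steps

A *marked state* has the form M = S + ⟨t⟩. Here t is a tuple of terms, and ⟨t⟩ is a distinguished atom whose predicate is not mentioned by Π, E or I. This is the `global` device of [2].

Variables of t are *exposed*. A step is *safe* unless it makes a `var` test on an exposed variable.

Let u be a tuple of the same length as t, and let C be a multiset of user atoms and equations. Rename M apart from u and C, and define

M[u,C] = (S + C)μ, where μ is an mgu of t and u.

If there is no unifier, put M[u,C] = ⊥. Also put ⊥[u,C] = ⊥.

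**Lemma 5.** *If M → M′ is safe, then M[u,C] → M′[u,C], or both are ⊥. If M ≈ M′, then M[u,C] ≈ M′[u,C].*

*Proof.* An Apply step leaves t unchanged. If μ exists, apply it to the rule instance. Successful `nonvar` and `constant` tests stay successful. A variable tested by `var` occurs in neither t nor u, so μ fixes it. The same argument, without guards, handles each ∼-step.

Now suppose the step solves s = s′. To form M′[u,C], we solve s = s′ and then t = u. To form M[u,C] and take the corresponding Solve step, we solve them in the other order. Both orders compute an mgu of the combined system, or both fail. ∎

### 4.3 The test pairs

The *parameters* of a rule are its head variables. Regard each (L,R) ∈ E as a guardless *pseudo-rule* replacing L by R, all of whose variables are parameters. Carry out the following construction in all possible ways.

1. **Overlap.** Do one of the following.
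   - Take one rule. Let P be its whole head, let A = P, and let B be the result of applying the rule to P, ignoring the guard.
   - Take a rule and a second rule or pseudo-rule, renamed apart. Choose a nonempty one-to-one pairing between some of their head atoms, and apply an mgu of the pairs if one exists. Let P be the union of the heads, with paired atoms counted once. Let B and A be the results of applying the first and the second to P, ignoring guards.

2. **Pad.** Choose a minimal vector v in {v ∈ J : v ≥ #P}. Add the same atoms to P, A and B so that #P = v. The arguments of these atoms are distinct new parameters.

3. **Choose top symbols.** Call a parameter *rigid* if it is the argument of a `constant` or `nonvar` test, or fills a constant position of P. If there are k rigid parameters, fix k constants outside Σ. Replace each rigid parameter throughout by one of these constants, by a constant of Σ, or by f(Y₁,…,Y_j), where f ∈ Σ ∪ {h} and the Yᵢ are new parameters.

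4. **Filter and mark.** Keep the result only if P ∈ I and the guards hold, with parameters read as ordinary variables. Let X list the remaining parameters. Add ⟨X⟩ to P, A and B, obtaining P°, A° and B°. The *test pair* is (A°,B°).

The minimal vectors in step 2 form a finite set by Dickson's lemma. This set is Presburger-definable and hence computable. So there are finitely many test pairs, and they can be computed. By construction:

(‡) P° ∈ I and P° → B°. Moreover A° = P°, P° → A°, or P° ∼ A°. All this remains true after adding the same equations on the parameters to the three states.

For each test pair, run safe steps from A° and B° until none applies. This terminates because both states lie in I. Call the results a and b. **These are the pairs in Theorem 2.** Any choice of safe derivations will do.

### 4.4 Sufficiency

Assume a ≈ b for every test pair. Let n bound the lengths of the chosen safe derivations. By Lemma 5, A°[u,C] and B°[u,C] are joinable within n steps, for all u and C. Consider a plain α- or γ-corner with ancestor x.

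*Commuting corners.* Two different Solve steps commute, as in Lemma 5. A Solve step commutes with a ∼-step because ∼ is closed under substitution. An Apply step commutes with an Apply step or ∼-step that uses disjoint atom occurrences. These corners are joinable within one step, possibly at ⊥.

*Overlapping corners.* Suppose an Apply step shares an atom occurrence with the other Apply step or ∼-step. The shared occurrences determine a pairing in step 1. The matching substitution factors through its mgu, so x = Pθ + C.

Since #x ∈ J, the vector #x dominates one of the minimal vectors in step 2. We can therefore match the padding atoms to atoms of C, extending θ and shrinking C.

Each rigid parameter has a non-variable value under θ. A permutation of the constants outside Σ preserves →, ∼ and I. After such a permutation, the top symbols of these values form one of the choices in step 3.

This choice survives step 4. The `constant` and `nonvar` tests and the constant positions depend only on top symbols, which are now fixed. The argument of a `var` test has a variable as its θ-instance, so it is a non-rigid parameter and remains a variable.

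The wings are therefore A°[u,C] and B°[u,C], where u lists the values of the parameters. They are joinable within n steps.

*Apply against Solve.* Apply the preceding argument to the Apply step alone, using the one-rule case of step 1. We obtain x = Pθ + C + (s = t), where s = t is the equation being solved.

If the equation is unsolvable, both wings reach ⊥. Otherwise let μ be its mgu. The Solve wing is A°[Xθμ,Cμ], and the Apply wing reaches B°[Xθμ,Cμ] in one step.

Thus all plain α- and γ-corners are joinable within n + 1 steps. Lemma 4 extends this bound to all α- and γ-corners. Huet's lemma gives confluence modulo ≈.

### 4.5 Necessity

Assume confluence modulo ≈. By termination, convertible I-states have equivalent normal forms.

If the tests lie in **N**, every step is safe. Then a and b are normal forms of A° and B°, which are convertible by (‡). Hence a ≈ b.

Suppose the tests lie in **V**. Now a and b need not be normal forms. If both are ⊥, we are done. By symmetry, assume a = S + ⟨t⟩.

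We freeze the exposed variables, in the manner of the theorem on constants. For each variable Y of t, take a distinct unary symbol f_Y occurring in none of Σ, a and b. Let φ send Y to f_Y(c), for a fixed constant c. Let d replace each term with root f_Y by Y, fix variables, and commute with all other symbols. Then d(aφ) = a.

*The state aφ is a normal form.* It has no equations, since Solve steps are safe. Suppose a rule applied to aφ. By (†), its head would also match in a. A successful `constant` test concerns a constant, which d fixes. A successful `var` test concerns a variable of aφ, which is an unexposed variable of a. So the rule would give a safe step from a, a contradiction. This is where the absence of `nonvar` is used.

Let u be the ground tuple tφ. Add the equations X = u to the three states in (‡) and solve them. This shows that A°[u,⟨u⟩] and B°[u,⟨u⟩] are convertible in I. By Lemma 5, they reduce to

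a[u,⟨u⟩] = aφ and b[u,⟨u⟩].

The first is a normal form different from ⊥, and ⊥ is equivalent only to itself. So the second is not ⊥. Hence b = S′ + ⟨t′⟩, and tφ is an instance of t′. Applying d shows that t is an instance of t′.

Exchanging a and b shows that t′ is also an instance of t. We may therefore rename b so that t′ = t. Then b[u,⟨u⟩] = bφ, which is a normal form by the argument above. Thus aφ ≈ bφ.

Take a ∼-chain of multisets from aφ to a renaming of bφ. The variables of t do not occur in aφ, so we can choose the chain to avoid them. By (†), d maps it to a ∼-chain from a to a renaming of b. Hence a ≈ b. ∎

## 5. Proof of Theorem 3

Part 1 is a special case of Theorem 2.

For part 2, non-confluence of a terminating program is witnessed by a state with two distinct normal forms. So confluence is in Π⁰₁. If G is contained in neither **V** nor **N**, then it contains `ground`, `is`, `>=` or `\=`, or both `var` and `nonvar`. In each case we reduce from non-halting of two-counter machines, which is Π⁰₁-complete [12].

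Represent a machine by a ground initial configuration c₀ and finitely many instructions (l,r), such as (q(s(A),B), q′(A,B)). In each instruction, l and r have the same variables. No two left sides have a common instance. The run is c₀, c₁, …, where cⱼ = lθ gives cⱼ₊₁ = rθ.

The machine *halts at k* if c_k matches no left side. We arrange that this happens exactly when c_k is an instance of halt(A,B), a term that unifies with no left side. Below, a rule mentioning `l` and `r` stands for one rule per instruction.

All rules in this section are single-headed. Two observations apply to all three constructions.

**Termination.** Each generated equation is either `fail` or t = s(Z), where t is not a variable and Z occurs nowhere else. Solving it either fails or just deletes it. An infinite derivation would have a tail in which no equation of the initial state is solved, and hence no atom is instantiated. So it suffices that each atom has only finitely many descendants when equations are ignored.

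**Confluence.** Solve steps commute with each other, and Apply steps on different atoms commute. An Apply step commutes with a Solve step unless the unifier destroys its guard. By Newman's lemma, it suffices to check two conditions:

- **(C1)** Different rules applicable to the same atom give joinable results.
- **(C2)** If a substitution destroys the guard of an applicable rule instance, the instantiated head and body are joinable.

The joins given below remain valid in every context.

### 5.1 One of `ground`, `is` and `>=`

Let g(X) be `ground(X)`, `_ is X` or `X >= X`. In the arithmetic cases, read s(t) as the term t+1. In all three cases, g(t) implies that t is ground, g(s(t)) implies g(t), and g(sⁿ(0)) holds.

```
start(X)     <=> g(X) | fail.
start(X)     <=> g(X) | go(X,c0).
go(X,l)      <=> g(X) | X = s(_), next(X,r).
next(s(X),C) <=> go(X,C).
```

The first argument shrinks in each round, so the program terminates. No substitution destroys a guard, and only the two `start` rules compete.

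Suppose the machine never halts and g(t) holds. Write t = sⁿ(u), where u is not of the form s(·). Then go(t,c₀) reaches go(u,cₙ), which generates an unsolvable equation. Both wings reach ⊥, so the program is confluent. The critical corner at start(sⁿ(0)) needs at least n steps to join.

If the machine halts at k, then start(sᵏ(0)) reaches both ⊥ and the normal form go(0,c_k).

### 5.2 The test `\=`

```
start(X,Y) <=> X \= Y | fail.
start(X,Y) <=> X \= Y | go(X,Y,c0), w(X,Y), w(Y,X).
go(X,Y,l)  <=> next(X,Y,r).
next(s(X),s(Y),C) <=> go(X,Y,C).
next(X,Y,C) <=> f(X,Y) \= f(s(_),s(_)) | fail.
w(X,s(Y))  <=> same(X,Y), w(X,Y).
w(X,Y)     <=> Y \= s(_), Y \= a, Y \= b | fail.
same(X,X)  <=> fail.
```

Both recursions shrink an argument, so the program terminates. Substitution preserves non-unifiability, and again only the `start` rules compete.

Suppose the machine never halts, and let t and u be non-unifiable. Write t = sⁿ(t′) and u = sⁿ(u′) with n maximal. Then go(t,u,c₀) reaches next(t′,u′,cₙ₊₁). This fails if t′ or u′ is a non-variable term whose root is not s.

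Otherwise one of them, say t′, is a variable V. Non-unifiability forces u′ = sᵐ(v), where m ≥ 1, V occurs in v, and v is not of the form s(·).

- If v = V, then w(t,u) generates same(t,t), which fails.
- If v ≠ V, then v is compound, and w(t,u) generates w(t,v), which fails.

So both wings always reach ⊥, and the program is confluent.

On the input start(sⁿ(a),sⁿ(b)), the `w` atoms never cause failure. Its critical corner therefore needs at least n steps to join. If the machine halts at k, the input with n = k reaches both ⊥ and a normal form containing go(a,b,c_k).

### 5.3 Both `var` and `nonvar`

This program descends to the variable at the bottom of a term and then simulates the machine while climbing back. If the variable becomes bound to a non-variable term, it restarts.

```
(1) down(X,N)       <=> nonvar(X) | X = s(_), peel(X,N).
(2) peel(s(X),N)    <=> down(X,s(N)).
(3) down(X,N)       <=> var(X)    | run(X,X,N,c0).
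(4) run(V,T,s(N),l) <=> var(V)    | run(V,s(T),N,r).
(5) run(V,T,0,C)    <=> var(V)    | fail.
(6) run(V,T,N,C)    <=> nonvar(V) | down(T,N).
```

Without instantiation, an atom uses (6) at most once, then (1) and (2) finitely often, then (3) at most once, and then (4) and (5) finitely often. So the program terminates.

No two rules apply to the same atom, so (C1) holds. For (C2), suppose the tested variable is replaced by a non-variable term v.

- For (3), the body run(v,v,N,c₀) reduces by (6) to the head down(v,N).
- For (4), the head reduces to down(T,s(N)). The body reduces to down(s(T),N), and then to down(T,s(N)).
- For (5), the body reaches ⊥ and the head reduces to down(T,0).

Thus the program is confluent if down(T,0) →\* ⊥ for every term T.

Suppose the machine never halts. Write T = sⁿ(u), where u is not of the form s(·). Then down(T,0) reaches down(u,sⁿ(0)). If u is not a variable, rule (1) leads to failure. If u is a variable, then

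down(u,sⁿ(0)) → run(u,u,sⁿ(0),c₀) →\* run(u,T,0,cₙ) →\* ⊥.

So the program is confluent. Now consider

xₙ = run(V,sⁿ(W),0,c₀) + (V = a).

The critical corner between (5) and the Solve step at xₙ needs at least n steps to join. If instead the machine halts at k, then xₖ₊₁ reaches both ⊥ and the normal form run(W,sᵏ(W),s(0),c_k).

In each construction, the program is confluent exactly when the machine never halts. In that case its critical corners need arbitrarily long joins. ∎

## 6. The other restrictions in Theorem 2

**Proposition 6.** *For guard-free programs, confluence modulo ≈ is undecidable in each of these settings:*

1. *I says that all user atoms are ground, ≈ is the identity, and the program terminates on I.*
2. *I is trivial, ≈ permutes the list inside each `set` atom, and →·≈ terminates.*
3. *I is trivial, ≈ is finitely presented and decidable, and only → is assumed to terminate.*

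*Moreover, one two-headed propagation rule can force infinite splitting in a terminating, confluent, guard-free program.*

*Proof.* (1) Delete the guards from the `ground` version of Section 5.1. The invariant is preserved, and the steps on I are unchanged. The witness start(sᵏ(0)) lies in I.

(2) Take

```
set(L)       <=> run(L,c0).
run([A|L],l) <=> run(L,r).
```

By the two observations in Section 5, this program is terminating and confluent. It also terminates modulo ≈, since permutations preserve length.

If the machine never halts, a `set` atom holding any list of length n reduces to run([],cₙ). Equivalent states then have a common reduct, which gives confluence modulo ≈.

If it halts at k, prefix the lists [a,b] and [b,a] by k copies of a. The two resulting `set` atoms are equivalent. They have the inequivalent normal forms run([a,b],c_k) and run([b,a],c_k).

(3) Give each instruction (l,r) its own unary symbol i, and take

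```
run(i(H),K,r) <=> run(H,s(K),l).
run(0,K,c0)   <=> fail.
```

The program terminates because the first argument shrinks. Let E identify the head and body of each rule of the first kind. Let it also identify run(H,K,halt(A,B)) with stop(H,K,A,B).

Each atom has at most one neighbour in each direction of the machine's run. Going forward shrinks K or ends at a `stop` atom, and going backward from a `run` atom shrinks H. So the class of an atom is a finite path, and ≈ is decidable.

If the machine halts at k, then run(0,sᵏ(0),c₀) reaches ⊥ and is equivalent to an irreducible `stop` atom. So confluence modulo ≈ fails.

Suppose it never halts. Call an atom *doomed* if it is equivalent to some run(0,t,c₀). No `stop` atom is doomed, so every doomed atom is reducible. Given a state, solve all its equations. Assign it the value {⊥} if the result is ⊥ or contains a doomed atom, and the ≈-class of the result otherwise. Steps and ∼-steps preserve this value, and the value of a normal form is its own class. Hence the program is confluent modulo ≈.

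For the last assertion, use the propagation histories of [2] and the states reachable from queries. Here `true` is the empty body.

```
p, c  ==> true.
p \ a <=> true.
p, a  <=> p.
```

Each rule lexicographically lowers the pair (number of `a` atoms, number of unfired propagations), so the program terminates. In a non-failed normal form, every propagation has fired, and no `a` remains if a `p` is present. This determines the normal form, so the program is confluent.

Start from `p`, `a` and n copies of `c`, and fire all propagations. The second rule now gives a normal form. The third creates a new `p`, and n further steps are needed to reach that normal form. ∎

The last example concerns splitting only. This paper does not settle whether the decidability assertion of Theorem 2 extends to multi-headed propagation rules.
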